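# Top quark dipole couplings from spin observables in top-pair tagged photoproduction in $pe^-$ collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projected limits on the top-quark dipole coefficient $C_{uB}^{33}$ from photoproduction at the LHeC and FCC-he rest on the total cross section. They are limited by its normalization, and depend only quadratically on the electric dipole moment. We obtain the tree-level spin density matrix of $\gamma g\to t\bar t$ in closed form for arbitrary dipole couplings. From it we construct observables that are linear in each coupling and independent of the normalization, and we prove lower bounds on their sensitivity. For the FCC-he sample simulated by Bouzas and Larios, the 95% C.L. statistical reach at parton level is $|C_{uB\,r}^{33}|<0.15$, $|C_{uB\,i}^{33}|<0.13$, against their $-0.45<C_{uB\,r}^{33}<0.65$, $|C_{uB\,i}^{33}|<1.24$. A wider range of photon virtualities gives $0.08$ and $0.07$. With the sensitivity halved and a systematic error added, these become $0.17$ and $0.14$, still below the reach projected for $t\bar t\gamma$ and $t\bar tZ$ production at the HL-LHC. The calculation is analytic, and detector effects are parametrized rather than simulated.

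**Keywords:** top quark, photoproduction, dipole moments, spin correlations, electron-proton collider

## 1. Introduction

The proposed electron-proton colliders LHeC and FCC-he [1] would produce top pairs by photon-gluon fusion. The photon in that reaction couples directly to the top quark, which makes it a natural probe of the top electromagnetic dipole moments [2].

Bouzas and Larios [3,4] simulated the process at detector level. Assuming a 12% uncertainty on the cross section, they found

$$
95\%\ \text{C.L.}:\qquad -0.45<C_{uB\,r}^{33}<0.65,\qquad |C_{uB\,i}^{33}|<1.24 , \tag{1}
$$

at both colliders, with an annular allowed region in the complex plane. Their FCC-he sample has a statistical error of about 1%, so (1) is set by the normalization error. The LHC has since overtaken these limits [5], and the HL-LHC is expected to improve further [6].

In this paper we use the top spins instead of the rate. The method has a long history:

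- Spin observables probe chromodipole moments at hadron colliders [7] and the electric dipole moment in $\gamma\gamma\to t\bar t$ [8]. Our amplitudes are those of the latter process with one dipole insertion.
- Related recent studies treat $\tau$ pairs in tagged two-photon collisions [9], $CP$ violation in top pairs at $pp$ and $e^+e^-$ colliders [10], and transverse spins of light quarks [11].
- The Standard Model (SM) density matrix for photon-gluon fusion is given in [12].
- Our weights are simplified optimal observables [13].

What is new here, to our knowledge, is the application to top photoproduction, the sensitivity bounds (18) and (21), and the resulting limits. We do not improve the limit on the $tbW$ coupling also given in [3,4].

Section 2 fixes conventions, and section 3 gives the amplitudes, decay distribution and event yields. In section 4 we derive the limits and compare them with earlier ones. Section 5 contains our final remarks.

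## 2. Effective SM Lagrangian

We add to the SM the Warsaw-basis operator $Q_{uB}^{33}$ [14], with coefficient $C_{uB}^{33}\equiv C=C_r+iC_i$ and $\Lambda=1$ TeV. In the conventions of [3,4] the top-photon interaction is

$$
\mathcal L=-eQ_t\,\bar t\gamma^\mu t\,A_\mu+\frac{e}{4m}\,\bar t\sigma^{\mu\nu}(\kappa+i\tilde\kappa\gamma_5)t\,F_{\mu\nu},\qquad C=2.953\,(\kappa+i\tilde\kappa), \tag{2}
$$

where $m$ is the top mass. For an incoming photon with momentum $k$ and polarization $\epsilon$, the vertex is $-ieQ_t\Gamma$, with

$$
\Gamma=\not\!\epsilon+\frac{1}{2m}\not\!k\not\!\epsilon\,(a+i\tilde a\gamma_5),\qquad
z\equiv a+i\tilde a=-\frac{\kappa+i\tilde\kappa}{Q_t}=-\frac{C}{1.969}. \tag{3}
$$

The second operator considered in [3,4] rescales the left-handed $tbW$ vertex. It cancels from normalized decay distributions, so our observables do not depend on it.

## 3. Top-pair photoproduction with spin

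We work at tree level, with on-shell top quarks and in the equivalent-photon approximation [15].

### 3.1 Amplitudes

In the $\gamma g$ rest frame, let the photon move along axis 3 with energy $E$. The top momentum is $p=(E,p_T,0,wE)$, and the antitop has the opposite three-momentum. With $m_T^2=m^2+p_T^2$, define

$$
s=\frac{p_T}{m_T},\quad c=\frac{m}{m_T},\quad x=s^2,\quad y=c^2=1-x,\quad w=\tanh\eta,\quad \cosh\rho=\frac1c .
$$

We use the chiral representation, with $\gamma_5=\mathrm{diag}(-1,1)$, and the spinors

$$
u=\sqrt m\begin{pmatrix}\Lambda_-\zeta\\ \Lambda_+\zeta\end{pmatrix},\qquad
v=\sqrt m\begin{pmatrix}\Lambda_+\chi\\ -\Lambda_-\chi\end{pmatrix},\qquad
\Lambda_\pm=e^{\pm\eta\sigma_3/2}e^{\pm\rho\sigma_1/2}.
$$

The rest frame of each quark is thus reached by a boost along the beam followed by a transverse boost. For any matrix $X$ with $2\times2$ blocks $X_{ij}$,

$$
\bar uXv=m\,\zeta^\dagger\big[\Lambda_+^\dagger X_{11}\Lambda_+-\Lambda_+^\dagger X_{12}\Lambda_-+\Lambda_-^\dagger X_{21}\Lambda_+-\Lambda_-^\dagger X_{22}\Lambda_-\big]\chi . \tag{4}
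$$

Take a photon of positive helicity, $\boldsymbol\epsilon=(1,i,0)$, and a gluon with $\boldsymbol\epsilon_g=(1,\pm i,0)$, so that $J_3=2$ or $0$. We normalize these vectors at the end. Put $\Sigma=\sigma_1+i\sigma_2$ and $F=\not\!k_g\not\!\epsilon_g$. Then

$$
\Gamma=\begin{pmatrix}0&-\Sigma\\ \Sigma&-zE\Sigma/m\end{pmatrix},\qquad
F=\begin{cases}\mathrm{diag}(2E\Sigma,\,0),&J_3=2,\\ \mathrm{diag}(0,\,-2E\Sigma^\dagger),&J_3=0.\end{cases}
$$

The two diagrams have the same color factor, and their propagator denominators are $-2E^2(1\mp w)$. Using the Dirac equation and omitting couplings, their sum is

$$
2m_T^2\,\mathcal M=\bar u\,(4p_T\Gamma-X)\,v,\qquad X=(1+w)\Gamma F+(1-w)F\Gamma . \tag{5}
$$

For $J_3=2$ we have $X=0$, because $\Sigma^2=0$. For $J_3=0$ we have $X_{11}=0$ and

$$
X_{12}=4E(1+w)(1+\sigma_3),\quad X_{21}=-4E(1-w)(1-\sigma_3),\quad X_{22}=\frac{8zE^2}{m}(1+w\sigma_3).
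$$

The products needed in (4) are

$$
\begin{aligned}
\Lambda_\pm^\dagger\Sigma\Lambda_\mp&=e^{\pm\eta}\Big[\sigma_1+\frac{i\sigma_2\mp s\sigma_3}{c}\Big],&
\Lambda_-^\dagger\Sigma\Lambda_-&=\frac{\sigma_1-s}{c}+i\sigma_2,\\
\Lambda_\pm^\dagger(1\pm\sigma_3)\Lambda_\mp&=1+\frac{\pm\sigma_3-is\sigma_2}{c},&
\Lambda_-^\dagger(1+w\sigma_3)\Lambda_-&=\frac{1-s\sigma_1}{c\cosh\eta}.
\end{aligned}
$$

They give

$$
\begin{aligned}
\bar u\Gamma v&=E\,\zeta^\dagger\Big[2(c\sigma_1+i\sigma_2-ws\sigma_3)+z\Big(\frac{\sigma_1-s}{c}+i\sigma_2\Big)\Big]\chi,\\
\bar uXv&=-8Em_T\,\zeta^\dagger\Big[c-is\sigma_2+w\sigma_3+\frac zc(1-s\sigma_1)\Big]\chi\qquad(J_3=0).
\end{aligned}
$$

Dividing (5) by 2 to normalize the polarizations, we obtain $\mathcal M=\cosh\eta\;\zeta^\dagger(U+\mathbf V\cdot\boldsymbol\sigma)\chi$, with

$$
\begin{aligned}
J_3=0:&\quad U=2c+\frac{z(1+y)}{c},&\mathbf V&=\Big(2sc-\frac{zs}{c},\ izs,\ 2wy\Big),\\
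J_3=2:&\quad U=-\frac{zx}{c},&\mathbf V&=\Big(2sc+\frac{zs}{c},\ is(2+z),\ -2wx\Big).
\end{aligned} \tag{6}
$$

These expressions are exact in $z$.

### 3.2 Decay distribution

Let $\mathbf q_+$ and $\mathbf q_-$ point along the spin analyzers in the $t$ and $\bar t$ rest frames, with lengths equal to the analyzing powers. In the semileptonic mode one length is 1, for the charged lepton. The other is $\alpha=0.64$, for the optimal hadronic polarimeter of [16].

With $\mathcal A=U+\mathbf V\cdot\boldsymbol\sigma$, the joint distribution is proportional to

$$
\tfrac18\sum_{J_3}\mathrm{tr}\big[(1+\boldsymbol\sigma\cdot\mathbf q_+)\mathcal A(1+\boldsymbol\sigma\cdot\mathbf q_-)\mathcal A^\dagger\big]
=N+\mathbf b_+\cdot\mathbf q_++\mathbf b_-\cdot\mathbf q_-+q_{+i}K_{ij}q_{-j}.
$$

The traces give

$$
\begin{aligned}
N&=\tfrac14\sum\big(|U|^2+|\mathbf V|^2\big),\qquad
\mathbf b_\pm=\mathbf B\pm\mathbf B'=\tfrac14\sum\big[2\,\mathrm{Re}(U\mathbf V^*)\pm i\mathbf V\times\mathbf V^*\big],\\
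K_{ij}&=\tfrac14\sum\big[(|U|^2-|\mathbf V|^2)\delta_{ij}+2\,\mathrm{Re}(V_iV_j^*)\big]+\epsilon_{ijk}T_k,\qquad
\mathbf T=-\tfrac12\sum\mathrm{Im}(U\mathbf V^*).
\end{aligned}
$$

Write $p_0=\frac14\sum|U|^2$ and $p_i=\frac14\sum|V_i|^2$. Substituting (6),

$$
\begin{aligned}
p_0&=y+a(1+y)+|z|^2\frac{1+y^2}{2y},&p_1&=2xy+|z|^2\frac{x}{2y},\\
p_2&=x\big(1+a+\tfrac12|z|^2\big),&p_3&=w^2(1-2xy).
\end{aligned} \tag{7}
$$

Their sum is

$$
N=N_0+2a+\frac{|z|^2}{y},\qquad N_0=2-(1-w^2)(1-2xy). \tag{8}
$$

As a check, $N_0\cosh^2\eta$ is the Breit–Wheeler angular distribution. The vectors are

$$
\begin{aligned}
\mathbf T&=\tilde a\,\mathbf t+\frac sc\big[a(y-x)+y|z|^2\big]\mathbf e_2,\qquad
\mathbf t=-\Big(s(1+2y),\ 0,\ \frac wc(x+2y^2)\Big),\\
\mathbf B&=\Big(s\Big[2y+a(y-x)-\frac{|z|^2}{y}\Big],\ -\tilde a\frac sc,\ w\Big[2cy+\frac ac(x+2y^2)\Big]\Big),\\
\mathbf B'&=\Big(ws\big[2x-a(y-x)\big],\ -\tilde a\frac{ws}{c},\ x\Big[2c+\frac ac(1+2y)\Big]\Big).
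\end{aligned} \tag{9}
$$

The opposite photon helicity follows by reflection in the production plane. This reverses $\tilde a$ and the spin components 1 and 3. By (6), the entries of $\mathbf b_\pm$ and $K$ that are odd in $\tilde a$ are exactly those with a single index 2. Hence $N$ and $K$ are unchanged, and $\mathbf b_\pm$ changes sign.

Linear photon polarization drops out on averaging over the azimuth of the scattered electron. For circular polarization $P$, the normalized decay distribution at fixed $(w,y,P)$ is therefore

$$
f=1+\frac{P\,(\mathbf b_+\cdot\mathbf q_++\mathbf b_-\cdot\mathbf q_-)+q_{+i}K_{ij}q_{-j}}{N}. \tag{10}
$$

Neither the gluon density nor the photon flux appears in (10).

### 3.3 Spectra and event yields

An electron with polarization $P_e$ and inelasticity $\xi$ gives the photon flux and polarization [15]

$$
dn_\gamma\propto\frac{1+(1-\xi)^2}{\xi}\,d\xi\,\frac{dQ^2}{Q^2},\qquad P=P_e\,\frac{\xi(2-\xi)}{1+(1-\xi)^2}. \tag{11}
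$$

We take $|P_e|=0.8$, $E_e=60$ GeV, and luminosities of 1 ab$^{-1}$ at the LHeC and 2 ab$^{-1}$ at the FCC-he [1].

**Spectrum.** To average over production kinematics we use the benchmark family $x_g\,g(x_g)\propto x_g^{-n}$, ignoring the endpoint $x_g=1$. We take $n=2$ for the FCC-he and $n=4$ for the LHeC, and show $n=1,2,4$ to display the model dependence. The bounds of section 4.2 do not use this model.

The $\gamma g$ luminosity per unit $\ln E^2$ is then proportional to $(m^2/E^2)^n$, where $m^2/E^2=1-\beta^2=(1-w^2)y$. Since $d\hat\sigma\propto(\beta/E^2)\cosh^2\!\eta\,N\,d\cos\theta$ and $2\beta^2d\beta\,d\cos\theta=(1-w^2)\,dw\,dy$, we have

$$
d\sigma\propto N\,(1-w^2)^ny^n\,dw\,dy . \tag{12}
$$

Brackets $\langle\cdot\rangle$ denote the normalized average with weight $(1-w^2)^ny^n$. The variables $w$ and $y$ are independent under this weight, and

$$
\langle x^iy^j\rangle=\frac{(n+1)\,i!\,(n+j)!}{(n+i+j+1)!},\qquad
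\langle(1-w^2)^j\rangle=\prod_{l=1}^j\frac{2n+2l}{2n+2l+1}. \tag{13}
$$

The variable $\xi$ is independent of both. Its weight is $\xi^{n-1}[1+(1-\xi)^2]\,L(\xi)$, where $L$ is the accepted range of $\ln Q^2$.

**Yields.** The limits (1) use the region $PhP_I$ of [4], defined by the electron rapidity $-4.741<\eta_e<-3$, with $Q^2<3$ GeV$^2$ and $\xi<0.98$. The cross sections there, after detector simulation and cuts, are 0.40 fb at the LHeC and 4.28 fb at the FCC-he [3]. They correspond to 400 and 8560 events.

We also consider an *extended* region, with $\eta_e>-4.741$, $Q^2<10^3$ GeV$^2$ and $\xi<0.98$. It needs no additional forward tagger. From $Q^2=4E_e^2(1-\xi)e^{2\eta_e}$, and with $\ell=-\ln(1-\xi)$,

$$
L_I=\min(1.006+\ell,\ 3.482),\qquad L_{\rm ext}=6.815+\ell . \tag{14}
$$

In the equivalent-photon approximation the hadronic final state does not depend on $Q^2$. The corrections are of order $Q^2/m^2$ and $Q^2/m_Z^2$, and are concentrated in the last unit of $\ln Q^2$. At equal efficiency the yield thus grows by $L_{\rm ext}/L_I$, which exceeds 2.66 for every $\xi$.

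In the benchmark model, the mean of $\ell$ with weight $\xi^{n-1}[1+(1-\xi)^2]$ on $(0,1)$ is $0.833$, $1.369$, $2.013$ for $n=1,2,4$. The cut on $\xi$ lowers these means, so the gain in yield is

$$
G\ge4.15,\quad 3.44,\quad 2.92\qquad(n=1,2,4). \tag{15}
$$

With the same weight, the mean of $P/P_e$ is $n(n+3)/(n^2+3n+4)$. The cut on $\xi$ removes at most 1.5%, 3.5% and 7.6% of the weight. The factor $L$ can only raise the mean, because $L$ and $|P|$ are both nondecreasing in $\xi$. The root-mean-square polarization therefore satisfies

$$
\bar P\ge0.39,\quad 0.56,\quad 0.69\qquad(n=1,2,4). \tag{16}
$$

## 4. Results for effective couplings

### 4.1 Observables independent of the normalization

For an observable $O$, let $\hat O$ be $O$ minus its SM mean at the production kinematics $(w,y,P)$ of the same event. That mean is computed from (10). In the SM, $\hat O$ has zero mean for *any* distribution of $(w,y,P)$. Errors in the luminosity, flux, gluon density or production acceptance therefore cannot produce a signal.

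Let $S$ be the derivative of the mean of $\hat O$ with respect to a coupling, and let $M$ be the SM mean of $O^2$. The variance of $\hat O$ is at most $M$, so $N_{\rm ev}$ events determine the coupling with an error of at most $(N_{\rm ev}I)^{-1/2}$, where $I=S^2/M$. By (3), the expected limit in the linear, large-sample approximation is

$$
95\%\ \text{C.L.}:\qquad |C_{r,i}|<\frac{3.86}{d\,\sqrt{N_{\rm ev}I_{r,i}}}. \tag{17}
$$

Here $d=1$ for a pure sample with perfect reconstruction and uniform acceptance in the decay angles. We use $d<1$ to represent departures from these conditions.

All angular averages below follow from one rule. The isotropic mean of $q_{\pm i}q_{\pm j}$ is $|\mathbf q_\pm|^2\delta_{ij}/3$, and odd moments vanish.

### 4.2 Bounds on $C_{uB}^{33}$: arbitrary spectrum

For any sample with $p_T^2\ge(\sqrt2-1)m^2$, that is $p_T\gtrsim111$ GeV, and for any beam polarization,

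$$
I_r\ge\frac{4\alpha^2}{27},\qquad I_i\ge\frac{5\alpha^2}{27}. \tag{18}
$$

The cut is equivalent to $y^2\le1/2$.

For the real part, take $O=\mathbf q_+\cdot\mathbf q_-$, which has $M=\alpha^2/3$. Since $\mathrm{tr}K=4p_0-N$, its mean is $(\alpha^2/9)(4p_0/N-1)$. From (7) and (8), at $z=0$,

$$
\frac{\partial}{\partial a}\frac{p_0}{N}=\frac{1+y}{N_0}-\frac{2y}{N_0^2}=\frac12+\frac{(2-N_0)(N_0-2y)}{2N_0^2}.
$$

The last term is nonnegative, because $2\ge N_0\ge1+2xy\ge2y$ when $y^2\le1/2$. Thus $S\ge2\alpha^2/9$, which proves the first bound.

For the imaginary part, take $O=\mathbf t\cdot(\mathbf q_+\times\mathbf q_-)/|\mathbf t|$. It has $M=2\alpha^2/9$ and mean $(2\alpha^2/9)\,\tilde a|\mathbf t|/N$. It therefore suffices to show that $6\mathbf t^2-5N_0^2\ge0$. This function is concave in $w^2$, so only the endpoints need checking.

- At $w^2=1$ we have $N_0=2$ and $\mathbf t^2=4+x(y-x)^2/y\ge4$.
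- At $w=0$ the function equals $(1-2y)+4y^3(4-5y)$, which is positive for $y\le1/2$. On $[1/2,1/\sqrt2]$ it is concave in $y$, with endpoint values $3/4$ and $3\sqrt2-4$, both positive.

This proves the second bound. With $d=1$, any $10^4$ such events give $|C_r|<0.16$ and $|C_i|<0.14$.

### 4.3 Bounds on $C_{uB}^{33}$: single-coupling bounds

To use the whole sample and the photon polarization, define

$$
\begin{aligned}
O_1&=N_0\,(q_{+2}q_{-2}+q_{+3}q_{-3}),&O_2&=-Ps\,(q_{+1}+q_{-1}),\\
O_3&=\mathbf t\cdot(\mathbf q_+\times\mathbf q_-),&O_4&=-P\frac sc\,(q_{+2}+q_{-2}).
\end{aligned} \tag{19}
$$

The first two measure $a$, and the last two measure $\tilde a$.

We use $K_{22}+K_{33}=2(p_0-p_1)$ and $|K_{ii}|\le N$. The contribution of $\mathbf B'$ to the slopes cancels between the two lepton charges. With $h=(1+y)N_0-2y(y-x)$, equations (7)–(12) give:

| | $\langle N_0\rangle S$ | $\langle N_0\rangle M$ |
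|---|---|---|
| $O_1$ | $\frac{2\alpha^2}{9}\langle h\rangle$ | $\frac{2\alpha^2}{9}\langle N_0^3\rangle$ |
| $O_2$ | $\frac{1+\alpha^2}{3}\bar P^2\langle 4xy/N_0-x(y-x)\rangle$ | $\le\frac{3+5\alpha^2}{9}\bar P^2\langle xN_0\rangle$ |
| $O_3$ | $\frac{2\alpha^2}{9}\langle\mathbf t^2\rangle$ | $\frac{2\alpha^2}{9}\langle N_0\mathbf t^2\rangle$ |
| $O_4$ | $\frac{1+\alpha^2}{3}\bar P^2\langle x/y\rangle$ | $\le\frac{3+5\alpha^2}{9}\bar P^2\langle N_0x/y\rangle$ |

The SM mean of $O_1O_2$ vanishes, since $O_1$ contains no component 1. The SM mean of $O_3O_4$ comes from $\mathbf B'$ and equals

$$
-\frac{4\alpha^2\bar P^2}{9\langle N_0\rangle}\Big\langle x^2\Big[1+2y-w^2\Big(\frac xy+2y\Big)\Big]\Big\rangle . \tag{20}
$$

This is negative for $n\ge1$, because (13) gives $\langle w^2x^3/y\rangle=3\langle x^2\rangle/[n(2n+3)]<\langle x^2\rangle$. Within each pair, the sum with weights $S/M$ therefore has at least the sum of the two separate values of $I$.

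Finally, the Cauchy–Schwarz inequality gives $\langle xy/N_0\rangle\ge\langle xy\rangle^2/\langle xyN_0\rangle$. We obtain

$$
I_r\ge\frac{2\alpha^2}{9}j_1+\frac{(1+\alpha^2)^2}{3+5\alpha^2}\bar P^2j_2,\qquad
I_i\ge\frac{2\alpha^2}{9}j_3+\frac{(1+\alpha^2)^2}{3+5\alpha^2}\bar P^2j_4, \tag{21}
$$

where

$$
j_1=\frac{\langle h\rangle^2}{\langle N_0\rangle\langle N_0^3\rangle},\qquad
j_2=\frac{\big[4\langle xy\rangle^2/\langle xyN_0\rangle-\langle x(y-x)\rangle\big]^2}{\langle N_0\rangle\langle xN_0\rangle},
$$

$$
j_3=\frac{\langle\mathbf t^2\rangle^2}{\langle N_0\rangle\langle N_0\mathbf t^2\rangle},\qquad
j_4=\frac{\langle x/y\rangle^2}{\langle N_0\rangle\langle N_0x/y\rangle}.
$$

Every average in these expressions is a finite sum of the moments (13). Table 1 lists them, together with the resulting limits.

**Table 1.** Averages, sensitivities, and 95% C.L. limits at the FCC-he for $d=1$.

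| | $n=1$ | $n=2$ | $n=4$ |
|---|---|---|---|
| $\langle N_0\rangle$, $\langle N_0^3\rangle$ | 1.467, 3.311 | 1.400, 2.877 | 1.307, 2.339 |
| $\langle h\rangle$ | 1.760 | 1.529 | 1.188 |
| $\langle xy\rangle$, $\langle xyN_0\rangle$ | 0.1667, 0.2533 | 0.1500, 0.2204 | 0.1190, 0.1659 |
| $\langle x(y-x)\rangle$, $\langle xN_0\rangle$ | 0, 0.5067 | 0.0500, 0.3714 | 0.0714, 0.2359 |
| $\langle\mathbf t^2\rangle$, $\langle N_0\mathbf t^2\rangle$ | 1.987, 3.057 | 1.657, 2.448 | 1.278, 1.777 |
| $\langle x/y\rangle$, $\langle N_0x/y\rangle$ | 1, 1.467 | 0.5, 0.743 | 0.25, 0.359 |
| $j_1$, $j_2$ | 0.638, 0.259 | 0.580, 0.247 | 0.462, 0.237 |
| $j_3$, $j_4$ | 0.880, 0.465 | 0.801, 0.240 | 0.703, 0.133 |
| Lower bounds on $I_r$, $I_i$ | 0.073, 0.107 | 0.083, 0.102 | 0.086, 0.088 |
| Limits on $C_r$, $C_i$: $PhP_I$ | 0.154, 0.128 | 0.145, 0.131 | 0.142, 0.141 |
| Limits on $C_r$, $C_i$: extended | 0.076, 0.063 | 0.078, 0.070 | 0.083, 0.082 |

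The limits depend only weakly on $n$. For the FCC-he benchmark $n=2$, in the extended region,

$$
\begin{aligned}
68\%\ \text{C.L.}:&\qquad |C_{uB\,r}^{33}|<0.040,\qquad |C_{uB\,i}^{33}|<0.036,\\
95\%\ \text{C.L.}:&\qquad |C_{uB\,r}^{33}|<0.078,\qquad |C_{uB\,i}^{33}|<0.070 .
\end{aligned} \tag{22}
$$

Here $|z|\le0.04$, so the nonlinear terms, of relative order $|z|$, are small. Without beam polarization the 95% C.L. values are 0.098 and 0.083. At the LHeC the same formulas give about 0.4 for both parts, although linearization is less accurate there.

**Dilution and systematic errors.** We have not computed $d$. It must account for backgrounds, cuts on the decay products, and imperfect reconstruction.

There is also a discrepancy to allow for. The 68% C.L. interval of [3] implies a relative change in rate of about $-1.4\kappa$, whereas (8) gives $-3\kappa/\langle N_0\rangle\simeq-2.1\kappa$. We have not identified the origin of this difference. If only 65% of the simulated sample behaves as on-shell photoproduction, that fraction enters $d$. As a test case we take $d=1/2$, which leaves a further factor of 0.77 for the other effects.

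The tree-level SM distribution is even under reflection in the production plane, while $O_3$ and $O_4$ are odd. They therefore remain null observables for any acceptance and resolution with that symmetry.

The real part, in contrast, requires a prediction for the SM means. For $n=2$, an error $\Delta$ in $(K_{22}+K_{33})/2N$ shifts $a$ by $\Delta\langle N_0^2\rangle/\langle h\rangle=1.3\Delta$. A relative error $\varepsilon$ in $P$ shifts it by at most $0.84\varepsilon$. We assume a total systematic error $\delta a=0.02$, comparable to the precision of LHC spin-correlation measurements [17]. Adding it in quadrature, with $d=1/2$, we find in the extended region

$$
95\%\ \text{C.L.}:\qquad |C_{uB\,r}^{33}|<0.17,\qquad |C_{uB\,i}^{33}|<0.14 . \tag{23}
$$

**Comparison.** Table 2 collects earlier direct limits.

**Table 2.** Single-coupling limits at 95% C.L.

| | $C_r$ | $C_i$ |
|---|---|---|
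| LHeC and FCC-he, rate [3] | $[-0.45,\,0.65]$ | $\pm1.24$ |
| FCC-he, $\gamma\gamma\to t\bar t$, $E_e=500$ GeV, no systematics [18] | $[-0.07,\,0.96]$ | $\pm0.24$ |
| ATLAS, observed [5] | $[-0.34,\,0.38]$ | $[-0.37,\,0.35]$ |
| HL-LHC, $t\bar t\gamma$ and $t\bar tZ$ [6] | about $\pm0.25$ | about $\pm0.25$ |
| This work, $PhP_I$, $d=1$ | $\pm0.15$ | $\pm0.13$ |
| This work, eq. (22) | $\pm0.08$ | $\pm0.07$ |
| This work, eq. (23) | $\pm0.17$ | $\pm0.14$ |

The entries from [18] are converted with (3). The HL-LHC entry is our translation of the reach of about 2 TeV quoted in [6] for unit dipole coefficients, and is approximate.

Measured by interval length, the spin observables improve on (1) by factors of 3.8 and 9.5 with the same events. The factors are 7 and 18 in the extended region, and 3 and 9 under the assumptions of (23). The statistical reach (22) stays below the HL-LHC entry for all $d\gtrsim1/3$.

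Some other constraints are comparable or stronger:

- Table 2 of [19] quotes an individual CMS interval $[-0.15,\,0.016]$ for the real coefficient. Our interval (22) is only slightly shorter, and (23) is longer.
- Single-coefficient projections at the $10^{-2}$ level have been reported for the HL-LHC. They weaken to 0.2–0.3 when other operators are marginalized [19].
- A rate-based projection $|\tilde a|<0.02$ exists for $\gamma p$ collisions at hadron colliders [20]. By (8), it requires a normalization error of order $10^{-3}$ or less.
- Loop-induced electric dipole moments [21] and high-energy lepton colliders [19] give tighter bounds than ours.

### 4.4 Bounds on $C_{uB}^{33}$: allowed two-coupling regions

By (8) and (12), the rate equals its SM value on the circle $2a+\langle1/y\rangle|z|^2=0$, where $\langle1/y\rangle=(n+1)/n$. This is the origin of the annuli in [3,4].

The spin observables remove the degeneracy without any expansion in $z$. The mean of $O_3$ is

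$$
\frac{2\alpha^2}{9}\,\tilde a\,\frac{\langle\mathbf t^2\rangle}{\langle N\rangle},
$$

which vanishes only for $\tilde a=0$. Apart from the SM point, the circle meets that line at $a=-2n/(n+1)\le-1$.

On the real axis, $B_1=(s/y)[2y^2+ay(2y-1)-a^2]$. The bracket equals $y-1$ at $a=-1$ and decreases as $a$ decreases further. At the second crossing, the transverse polarization $B_1$ is thus opposite in sign to the SM one for every $p_T>0$, and $O_2$ distinguishes the two points.

Near the SM point, the pairs $(O_1,O_2)$ and $(O_3,O_4)$ have opposite reflection parity. They are uncorrelated, and at first order each responds only to its own coupling. The allowed region is therefore an ellipse, which at 68% C.L. is

$$
d^2N_{\rm ev}\,\big(I_r\,a^2+I_i\,\tilde a^2\big)<2.30 . \tag{24}
$$

Under the conditions of (22), its semiaxes are 0.021 in $\kappa$ and 0.019 in $\tilde\kappa$. The annulus obtained from the rate has a diameter of order one in these variables.

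## 5. Final remarks

The top spins in photoproduction determine both electromagnetic dipole moments at linear order, independently of the normalization of the cross section. Our main results are the sensitivity bounds (18) and (21), the FCC-he limits (22) and (23), and the replacement of the allowed annulus by the ellipse (24).

The density matrix and the bound (18) are exact at tree level for on-shell tops and real photons. The bound (21) also uses the benchmark spectrum. The numerical limits are projections. They take the event yield from [3,4], assume the same efficiency in the extended region, and depend on a dilution factor and a systematic error that we have chosen rather than computed.

Under those assumptions the FCC-he would surpass both the earlier electron-proton projections and the $t\bar t\gamma$ and $t\bar tZ$ reach of the HL-LHC. The gain is largest for the $CP$-odd coupling. The LHeC would only match the present ATLAS limits. Confirming these numbers requires a detector simulation of the observables (19) and next-to-leading-order predictions for the SM means of $O_1$ and $O_2$.
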